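\documentclass[a4paper,oneside,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm}

\title{\textbf{The Ornstein-Weiss lemma for non-discrete groups via random coverings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\let\phi=\varphi
\let\theta=\vartheta
\newcommand{\KK}{\mathcal{K}(G)}
\newcommand{\OO}{\mathcal{O}(G)}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Ent}{\operatorname{E}}

\begin{document}
\maketitle

\begin{abstract}
Topological entropy for the groups that occur in cut and project schemes rests on the Ornstein-Weiss lemma. We give a proof of this lemma, about one page long, for all amenable unimodular groups. It uses neither quasi-tilings, nor lattices, nor the discrete case. The limit is written down in advance as the best constant in an inequality for arbitrary compact sets, and convergence follows from one random covering by translates of a single set. The same covering yields Bowen's formula without invariant measures.
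\end{abstract}

\section{Introduction}

A basic source of aperiodic order are \emph{cut and project schemes (CPS)}. Such a scheme consists of amenable groups\footnote{As in \cite{Hau}, an \emph{amenable group} is a unimodular locally compact group that admits a Van Hove net. See Section \ref{sec:prelims}.} $G$ and $H$ and a uniform lattice in $G\times H$ that projects injectively to $G$ and densely to $H$. It produces point sets in the \emph{physical space} $G$, whose complexity is measured by the topological entropy of an action of $G$. This group is usually not discrete, and the $p$-adic numbers show that it need not contain a uniform lattice.

The definition of entropy requires the following convergence statement. Let $\mu$ be a Haar measure on $G$ and let $\KK$ be the set of non-empty compact subsets of $G$. We call $f\colon\KK\to\mathbb{R}$ \emph{subadditive}\footnote{See Remark \ref{rem:hypotheses}(i) concerning the wording of this condition in \cite{Hau}.}, \emph{right invariant} and \emph{monotone}, respectively, if
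\[f(A\cup B)\leq f(A)+f(B),\qquad f(Ag)=f(A),\qquad f(A)\leq f(A\cup B)\]
for all $A,B\in\KK$ and $g\in G$. The group \emph{satisfies the Ornstein-Weiss lemma} if, for each $f$ with these three properties, $f(A_i)/\mu(A_i)$ converges to one and the same finite number along all Van Hove nets $(A_i)_{i\in I}$.

For discrete groups this is classical. It is derived from the quasi-tilings of Ornstein and Weiss \cite{OW}, as in \cite{LW,KL}, or from the related iterated filling argument of Gromov \cite{Gro}, as in \cite{Kri,CSCK}. Hauser \cite{Hau} starts from the discrete case, transfers it from a uniform lattice to the ambient group, and then descends from $G\times H$ to $G$. This settles all physical spaces of CPS. Hauser and Schneider \cite{HS} later treated all amenable groups by means of an improved quasi-tiling theorem. Our purpose is a short and direct proof of the general statement, in the following form. We write $\OO$ for the set of non-empty open subsets of $G$ with compact closure.

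\begin{theorem}\label{the:OW}
Let $G$ be an amenable group and let $f\colon\KK\to\mathbb{R}$ be subadditive, right invariant and monotone. Then every Van Hove net $(A_i)_{i\in I}$ satisfies
\[\lim_{i\in I}\frac{f(A_i)}{\mu(A_i)}=\inf_{U\in\OO}\ \sup_{A\in\KK}\frac{f(A)}{\mu(UA)}<\infty.\]
\end{theorem}

No net appears on the right hand side. Thus we recover Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{Hau} at once.

\begin{corollary}
The Ornstein-Weiss lemma holds in every amenable group, and in particular in those that contain a uniform lattice or are the physical space of a CPS.
\end{corollary}

Let us describe what makes the proof short. A quasi-tiling argument covers a small proportion of a large set by almost disjoint translates of one shape. It then checks that the remainder is still almost invariant, and repeats the step with a sequence of ever smaller shapes until little is left. The constant $c$ on the right hand side of Theorem \ref{the:OW}, however, controls $f$ on \emph{all} compact sets. So the remainder needs no regularity and we can stop after the first step. Disjointness is not needed either. If we scatter translates of one Van Hove set at random with density $t$, then a proportion $e^{-t}$ stays uncovered, and we obtain
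\[c\leq t\,\liminf_{i\in I}\frac{f(A_i)}{\mu(A_i)}+e^{-t}c.\]
Letting $t\to0$ gives the difficult half of the theorem.

Several ingredients have precedents. For countable discrete groups, the formula in Theorem \ref{the:OW} amounts to the completion estimate of Qu, Liang and Zhang \cite[Corollary 3.3]{QLZ}; see also \cite{CV} for related results. In the proof of their fibre formula for mean dimension they also cover only a fixed proportion of a set and bound the remainder by this estimate. They deduce the estimate from the Ornstein-Weiss lemma and from quasi-tilings, whereas here it is the means of proving that lemma. Covering by random translates and treating the remainder separately goes back to Rogers \cite{Rog}, and Poisson random coverings of amenable groups were used by Lindenstrauss \cite{Lin}.

The argument also shortens the main application in \cite{Hau}. Write $\Ent(\phi\overset{p}{\to}\psi)$ for the relative topological entropy of a factor map $p$, as recalled in Section \ref{sec:entropy}.

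\begin{theorem}[Bowen's formula]\label{the:Bowen}
If $\phi\overset{p}{\to}\psi\overset{q}{\to}\rho$ are factor maps between actions of an amenable group on compact Hausdorff spaces, then
\[\max\{\Ent(\phi\overset{p}{\to}\psi),\Ent(\psi\overset{q}{\to}\rho)\}
\leq\Ent(\phi\overset{q\circ p}{\to}\rho)
\leq\Ent(\phi\overset{p}{\to}\psi)+\Ent(\psi\overset{q}{\to}\rho).\]
\end{theorem}

The formula originates in \cite{Bow}. In \cite[Theorem 1.5]{Hau} it is obtained for groups with a countable uniform lattice from the variational principle and the Rohlin-Abramov theorem. We need neither these theorems nor a lattice. For countable discrete groups and metrizable spaces, a topological proof of Bowen's inequality based on the covering lemma of Lindenstrauss is given in \cite{HZ}. Entropy theory for general amenable groups is developed in \cite{HauT,HS}, and our contribution lies in the proofs rather than in the statements.

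Section \ref{sec:prelims} contains the notation and the one fact about Van Hove nets that we need. Theorem \ref{the:OW} is proven in Section \ref{sec:OW}. The remaining sections are applications. We recall relative topological entropy in Section \ref{sec:entropy}, compute it along lattices in Section \ref{sec:lattices} and prove Theorem \ref{the:Bowen} in Section \ref{sec:Bowen}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Topological groups}

Throughout, $G$ is a unimodular locally compact Hausdorff group with neutral element $e_G$. Its Haar measure $\mu$ is invariant under left and right translations and under inversion. No countability assumptions are made. For $A,B\subseteq G$ we write $AB:=\{ab;\,a\in A,\,b\in B\}$, $A^{-1}:=\{a^{-1};\,a\in A\}$ and $A^c:=G\setminus A$. If $U\in\OO$ and $A\in\KK$, then $UA$ and $AU$ belong to $\OO$ and so have finite positive measure.

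A subadditive $f$ is non-negative, since $f(A)\leq 2f(A)$. We set $f(\emptyset):=0$.

\subsection{Amenable groups and Van Hove nets}

The \emph{$K$-boundary} of $A\subseteq G$ is $\partial_KA:=K\overline{A}\cap K\overline{A^c}$. A net $(A_i)_{i\in I}$ in $\KK$ is a \emph{Van Hove net} if $\mu(A_i)>0$ for large $i$ and $\mu(\partial_KA_i)/\mu(A_i)\to0$ for every $K\in\KK$. From now on $G$ is \emph{amenable}, i.e.\ it admits such a net.

\begin{lemma}\label{lem:core}
Let $(A_i)_{i\in I}$ be a Van Hove net and $U\in\OO$. Then the sets $B_i:=\{g\in G;\,U^{-1}g\subseteq A_i\}$ are compact and
\[\lim_{i\in I}\frac{\mu(B_i)}{\mu(A_i)}=\lim_{i\in I}\frac{\mu(UA_i)}{\mu(A_i)}=1.\]
\end{lemma}

\begin{proof}
For any $u\in U$ we have $B_i\subseteq uA_i\subseteq UA_i$. The complement of $B_i$ is the open set $UA_i^c$. Hence $B_i$ is compact and $UA_i\setminus B_i\subseteq\partial_{\overline{U}}A_i$. Thus $\mu(B_i)$ and $\mu(UA_i)$ differ from $\mu(uA_i)=\mu(A_i)$ by at most $\mu(\partial_{\overline{U}}A_i)$.
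\end{proof}

\section{The Ornstein-Weiss lemma}\label{sec:OW}

\subsection{A random covering}

In the next lemma one should think of $a$ as the price of a tile and of $b$ as the price per unit of volume left uncovered.

\begin{lemma}\label{lem:cover}
Let $U\in\OO$ and $B\in\KK$ with $\mu(B)>0$, and set $W:=B^{-1}U$. Let $a,b\geq0$ and $t>0$. For every $A\in\KK$ there are a finite set $F\subseteq WA$ and a compact set $R\subseteq A$, both possibly empty, such that $A\subseteq U^{-1}BF\cup R$ and
\begin{equation}\label{equ:cover}
a|F|+b\,\mu(UR)\leq\left(t\,\frac{a}{\mu(B)}+e^{-t}b\right)\mu(WA).
\end{equation}
\end{lemma}

\begin{proof}
Set $r:=\mu(B)/\mu(WA)$. Draw $N$ from the Poisson distribution with mean $t/r$, and let $F$ consist of $N$ independent points drawn from the normalized Haar measure on $WA$. For $x\in UA$ the set $\{g;\,x\in Bg\}=B^{-1}x$ lies in $WA$ and has measure $\mu(B)$. So each point falls into it with probability $r$, and
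\[\mathbb{P}(x\notin BF)=\sum_{n=0}^\infty e^{-t/r}\frac{(t/r)^n}{n!}(1-r)^n=e^{-t}.\]
By Fubini's theorem\footnote{For $N=n$ we integrate over the open set of those $(x,g_1,\dots,g_n)\in UA\times(WA)^n$ with $xg_k^{-1}\notin B$ for all $k$. If $G$ is not second countable, products of measures are understood as Radon products. For finite Radon measures, Fubini's theorem then holds for all Borel sets \cite[Section 7.4]{Fol}.} the expectation of $a|F|+b\,\mu(UA\setminus BF)$ is at most $at/r+e^{-t}b\,\mu(UA)$. As $WA$ contains a left translate of $UA$, this is at most the right hand side of (\ref{equ:cover}). Fix an outcome $F$ whose value does not exceed the expectation, and set $R:=A\setminus U^{-1}BF$. Then $UR\subseteq UA\setminus BF$, and $R$ is compact because $U^{-1}BF$ is open.
\end{proof}

\subsection{Proof of Theorem \ref{the:OW}}

\begin{proof}
Define
\[c_U:=\sup_{A\in\KK}\frac{f(A)}{\mu(UA)},\qquad c:=\inf_{U\in\OO}c_U,\qquad\lambda:=\liminf_{i\in I}\frac{f(A_i)}{\mu(A_i)}.\]

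\emph{Step 1: Every $c_U$ is finite.} Let $A\in\KK$. If $F\subseteq A$ is such that the sets $Ug$, $g\in F$, are pairwise disjoint, then $|F|\leq\mu(UA)/\mu(U)$. Take such an $F$ of maximal cardinality. Then $Ux$ meets $UF$ for each $x\in A$, i.e.\ $A\subseteq U^{-1}UF$. Hence $f(A)\leq|F|f(\overline{U^{-1}U})$, and so $c_U\leq f(\overline{U^{-1}U})/\mu(U)$.

\emph{Step 2: $\limsup_{i\in I}f(A_i)/\mu(A_i)\leq c$.} For every $U$ we have $f(A_i)\leq c_U\mu(UA_i)$, and $\mu(UA_i)/\mu(A_i)\to1$ by Lemma \ref{lem:core}.

\emph{Step 3: $c\leq\lambda$.} Fix $U\in\OO$ and $t>0$. Let $B_i$ be as in Lemma \ref{lem:core}, let $i$ be so large that $\mu(B_i)>0$ and set $W:=B_i^{-1}U\in\OO$. Given $A\in\KK$, apply Lemma \ref{lem:cover} with $B=B_i$, $a=f(A_i)$ and $b=c_U$. Since $U^{-1}B_i\subseteq A_i$, we have $A\subseteq A_iF\cup R$ and therefore
\[f(A)\leq f(A_i)|F|+c_U\mu(UR)\leq\left(t\,\frac{f(A_i)}{\mu(B_i)}+e^{-t}c_U\right)\mu(WA).\]
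As $W$ does not depend on $A$, this shows
\[c\leq c_W\leq t\,\frac{f(A_i)}{\mu(B_i)}+e^{-t}c_U.\]
Take the limit inferior over $i$, using $\mu(B_i)/\mu(A_i)\to1$, and then the infimum over $U$. We get $c\leq t\lambda+e^{-t}c$. As $c$ is finite, this reads $c\,(1-e^{-t})/t\leq\lambda$, and $t\to0$ gives $c\leq\lambda$.
\end{proof}

\begin{remark}\label{rem:hypotheses}
Two relaxations of the hypotheses that are harmless in discrete groups are impossible already for $G=\mathbb{R}$.
\begin{itemize}
\item[(i)] The introduction of \cite{Hau} formulates subadditivity for disjoint sets only. The proofs there apply it to overlapping sets, and \cite{HS} requires it for all pairs, as we do. This is necessary. Let $f(A)$ be the square of the length of a longest interval in $A$. This function is monotone and invariant. It is subadditive on disjoint compact sets, because an interval in their union lies in one of them. But $f([0,n])/n\to\infty$.
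\item[(ii)] The introduction of \cite{HS} asks whether monotonicity can be omitted. It cannot. Let $A^{(k)}$ be the $k$-th derived set of $A$, with $A^{(0)}=A$. Let $f(A)$ be the largest integer $k$ with $\max A\in A^{(k)}$, and $f(A):=0$ if there is no largest one. Then $f$ is invariant, and $(A\cup B)^{(k)}=A^{(k)}\cup B^{(k)}$ gives $f(A\cup B)\leq\max\{f(A),f(B)\}$. If $C_n\subseteq[n+1,n+2]$ is a compact set of order type $\omega^{n^2}+1$, then the sets $A_n:=[0,n]\cup C_n$ form a Van Hove sequence with $f(A_n)/\mu(A_n)=n$.
\end{itemize}
\end{remark}

\subsection{Averaging inside a uniform lattice}

In \cite[Theorem 3.3]{Hau} the limit is also expressed through a \emph{uniform lattice}, i.e.\ a discrete co-compact subgroup $\Lambda$. This is a special case of the independence of the net. We equip $\Lambda$ with the counting measure. A \emph{fundamental domain} is a Borel set $C$ with compact closure such that the sets $Cz$, $z\in\Lambda$, partition $G$. It is standard that such a set exists and that $\mu(C)>0$.

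\begin{corollary}
Let $f$ and $(A_i)_{i\in I}$ be as in Theorem \ref{the:OW}. If $(F_j)_{j\in J}$ is a Van Hove net in a uniform lattice $\Lambda$ with fundamental domain $C$, then
\[\lim_{i\in I}\frac{f(A_i)}{\mu(A_i)}=\frac{1}{\mu(C)}\lim_{j\in J}\frac{f(\overline{C}F_j)}{|F_j|}.\]
\end{corollary}

\begin{proof}
Let $K\in\KK$ contain $e_G$ and set $L:=K\overline{C}$. The set $E:=\Lambda\cap L^{-1}L$ is finite and contains $e_G$, so $P_j:=F_j\cap E(\Lambda\setminus F_j)$ satisfies $|P_j|/|F_j|\to0$. The complement of $CF_j$ lies in the closed set $\overline{C}(\Lambda\setminus F_j)$. Hence both $\partial_K(\overline{C}F_j)$ and $\overline{C}F_j\setminus CF_j$ are contained in
\[LF_j\cap L(\Lambda\setminus F_j)\subseteq LP_j,\]
which has measure at most $\mu(L)|P_j|$. As $\mu(CF_j)=\mu(C)|F_j|$, it follows that $\mu(\overline{C}F_j)/|F_j|\to\mu(C)$ and that $(\overline{C}F_j)_{j\in J}$ is a Van Hove net in $G$. Apply Theorem \ref{the:OW} to both nets.
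\end{proof}

\section{Basics of entropy theory}\label{sec:entropy}

We use the definitions of \cite{Hau}. Let $\phi$ be a continuous action of $G$ on a non-empty compact Hausdorff space $X$, written $gx:=\phi(g,x)$. The neighbourhoods of the diagonal in $X^2$ are called \emph{entourages} and form the uniformity $\mathbb{U}_X$; see \cite[Chapter 6]{Kel}. For $\eta\in\mathbb{U}_X$ and compact $A\subseteq G$ the \emph{Bowen entourage} is
\[\eta_A:=\{(x,y)\in X^2;\,(gx,gy)\in\eta\text{ for all }g\in A\}.\]
If $\eta$ is open, then so is $\eta_A$, since its complement is the projection of a compact subset of $A\times X^2$. Thus $\eta_A\in\mathbb{U}_X$ for every $\eta\in\mathbb{U}_X$. Furthermore $\eta_{A\cup B}=\eta_A\cap\eta_B$ and $\eta_{AB}=(\eta_A)_B$.

A set $M\subseteq X$ is \emph{$\eta$-small} if $M^2\subseteq\eta$. For non-empty $M\subseteq X$ let $\cov_M(\eta)$ be the least number of $\eta$-small open subsets of $X$ that cover $M$. The number $\cov_M(\eta_A)$ is finite and increases with $M$ and with $A$. By intersecting and translating covers we see that
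\begin{equation}\label{equ:rules}
\cov_M(\eta_{A\cup B})\leq\cov_M(\eta_A)\cov_M(\eta_B),\qquad\cov_M(\eta_{Ag})=\cov_{gM}(\eta_A).
\end{equation}

Let $\psi$ be another such action, on a space $Y$, and let $p\colon X\to Y$ be a \emph{factor map}, i.e.\ a continuous equivariant surjection. Set $\cov_p(\eta):=\max_{y\in Y}\cov_{p^{-1}(y)}(\eta)$. By (\ref{equ:rules}), Theorem \ref{the:OW} applies to $A\mapsto\log\cov_p(\eta_A)$. So
\[\Ent(\eta|\phi\overset{p}{\to}\psi):=\lim_{i\in I}\frac{\log\cov_p(\eta_{A_i})}{\mu(A_i)}\]
exists and is the same for all Van Hove nets. The supremum of these numbers over $\eta\in\mathbb{U}_X$ is the \emph{relative topological entropy} $\Ent(\phi\overset{p}{\to}\psi)$.

\section{Relative topological entropy via lattices}\label{sec:lattices}

For completeness we derive the restriction formulas of \cite[Theorem 5.2]{Hau}. The idea of absorbing a compact set into the entourage is taken from there. This section is not used in the proof of Bowen's formula.

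\begin{theorem}
Consider a factor map $\phi\overset{p}{\to}\psi$, a Van Hove net $(A_i)_{i\in I}$ and a set $\Lambda\subseteq G$ with $K\Lambda=G$ for some $K\in\KK$. Write $F_i:=A_i\cap\Lambda$.
\begin{itemize}
\item[(i)] If $|F_i|/\mu(A_i)$ converges to a finite number $d$, then $d>0$ and
\[\Ent(\phi\overset{p}{\to}\psi)=d\sup_{\eta\in\mathbb{U}_X}\liminf_{i\in I}\frac{\log\cov_p(\eta_{F_i})}{|F_i|}
=d\sup_{\eta\in\mathbb{U}_X}\limsup_{i\in I}\frac{\log\cov_p(\eta_{F_i})}{|F_i|}.\]
\item[(ii)] If $\Lambda$ is a uniform lattice with fundamental domain $C$, then (i) applies with $d=\mu(C)^{-1}$, and
$\Ent(\phi\overset{p}{\to}\psi)=d\,\Ent(\phi|_{\Lambda\times X}\overset{p}{\to}\psi|_{\Lambda\times Y})$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may assume that all $F_i$ are finite. From $KF_i\subseteq KA_i$ and $(KF_i)^c\subseteq KA_i^c$ we get $KA_i\setminus KF_i\subseteq\partial_KA_i$ and $\partial_L(KF_i)\subseteq\partial_{LK}A_i$ for all $L\in\KK$. Lemma \ref{lem:core}, with $U\supseteq K$, gives $\mu(KA_i)/\mu(A_i)\to1$. Hence $\mu(KF_i)/\mu(A_i)\to1$, and the sets $KF_i$, for large $i$, form a Van Hove net. As $\mu(KF_i)\leq\mu(K)|F_i|$, we have $d>0$. Now $F_i\subseteq A_i$ and $\eta_{KF_i}=(\eta_K)_{F_i}$ yield
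\[\limsup_{i\in I}\frac{\log\cov_p(\eta_{F_i})}{\mu(A_i)}\leq\Ent(\eta|\phi\overset{p}{\to}\psi)=\lim_{i\in I}\frac{\log\cov_p((\eta_K)_{F_i})}{\mu(A_i)}.\]
Since $\eta_K\in\mathbb{U}_X$, the claim follows by taking the supremum over $\eta$.

(ii) Apply Lemma \ref{lem:core} with $U\supseteq C$. Then $B_i\subseteq CF_i\subseteq UA_i$, and so $\mu(C)|F_i|/\mu(A_i)\to1$. For finite $E\subseteq\Lambda$, the $E$-boundary $Q_i=EF_i\cap E(\Lambda\setminus F_i)$ of $F_i$ in $\Lambda$ satisfies $CQ_i\subseteq\partial_{\overline{C}E}A_i$, whence $|Q_i|/|F_i|\to0$. Thus the sets $F_i$, for large $i$, form a Van Hove net in $\Lambda$, and (i) gives the claim.
\end{proof}

\section{Bowen's formula}\label{sec:Bowen}

Let $p\colon X\to Y$ and $q\colon Y\to Z$ be the factor maps of Theorem \ref{the:Bowen} and let $(A_i)_{i\in I}$ be a Van Hove net.

\subsection{Preimages of small sets}

We have to pass from fibres of $p$ to preimages of small sets. Fix $\eta\in\mathbb{U}_X$. In the spirit of the conditional entropy of Misiurewicz \cite{Mis}, define for $\theta\in\mathbb{U}_Y$ and $U\in\OO$
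\[f_\theta(A):=\max_M\,\log\cov_{p^{-1}(M)}(\eta_A),\qquad c_{U,\theta}:=\sup_{A\in\KK}\frac{f_\theta(A)}{\mu(UA)},\]
where $M$ ranges over the non-empty $\theta_A$-small subsets of $Y$. As $f_\theta(A)\leq\log\cov_X(\eta_A)$, Step 1 in the proof of Theorem \ref{the:OW}, applied to the latter function, shows that $c_{U,\theta}<\infty$. The next proof combines Step 3 with the compactness argument of \cite{Bow}.

\begin{lemma}\label{lem:tube}
The number $c:=\inf_{U,\theta}c_{U,\theta}$ satisfies $c\leq\Ent(\eta|\phi\overset{p}{\to}\psi)$.
\end{lemma}

\begin{proof}
Fix $U$, $\theta$ and $t>0$. Let $B_i$ be as in Lemma \ref{lem:core}, with $i$ so large that $\mu(B_i)>0$. Set $W:=B_i^{-1}U$ and $a:=\log\cov_p(\eta_{A_i})$.

Each fibre $p^{-1}(y)$ is covered by at most $e^a$ open $\eta_{A_i}$-small sets. As $p$ is a closed map, the same sets cover $p^{-1}(O_y)$ for some open neighbourhood $O_y$ of $y$. By Lebesgue's covering lemma for compact uniform spaces \cite[Chapter 6]{Kel} there is $\kappa\in\mathbb{U}_Y$ such that every $\kappa$-small set lies in some $O_y$. Set $\theta':=\theta\cap\kappa_{\overline{W}}\in\mathbb{U}_Y$.

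Given $A\in\KK$, take $F\subseteq WA$ and $R\subseteq A$ from Lemma \ref{lem:cover} with $B=B_i$, the above $a$ and $b=c_{U,\theta}$. Let $M\neq\emptyset$ be $\theta'_A$-small. As $\theta'_A=\theta_A\cap\kappa_{\overline{W}A}$, the set $M$ is $\theta_R$-small and $gM$ is $\kappa$-small for each $g\in F$. From $A\subseteq A_iF\cup R$ and (\ref{equ:rules}) we obtain
\begin{align*}
\log\cov_{p^{-1}(M)}(\eta_A)&\leq\sum_{g\in F}\log\cov_{p^{-1}(gM)}(\eta_{A_i})+\log\cov_{p^{-1}(M)}(\eta_R)\\
&\leq a|F|+c_{U,\theta}\,\mu(UR).
\end{align*}
Neither $W$ nor $\theta'$ depends on $A$ or $M$, so (\ref{equ:cover}) gives
\[c\leq c_{W,\theta'}\leq t\,\frac{\log\cov_p(\eta_{A_i})}{\mu(B_i)}+e^{-t}c_{U,\theta}.\]
Taking the limit over $i$ and then the infimum over $U$ and $\theta$, we get $(1-e^{-t})c\leq t\,\Ent(\eta|\phi\overset{p}{\to}\psi)$. Divide by $t$ and let $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{the:Bowen}}

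\begin{proof}
Let $\eta\in\mathbb{U}_X$, $\theta\in\mathbb{U}_Y$ and $U\in\OO$. Each fibre of $q\circ p$ is covered by at most $\cov_q(\theta_{A_i})$ sets of the form $p^{-1}(M)$, where $M$ is $\theta_{A_i}$-small. Hence
\[\log\cov_{q\circ p}(\eta_{A_i})\leq\log\cov_q(\theta_{A_i})+c_{U,\theta}\,\mu(UA_i).\]
By Lemma \ref{lem:core} this gives $\Ent(\eta|\phi\overset{q\circ p}{\to}\rho)\leq\Ent(\psi\overset{q}{\to}\rho)+c_{U,\theta}$. Take the infimum over $U$ and $\theta$, apply Lemma \ref{lem:tube} and take the supremum over $\eta$. This proves the second inequality.

Every fibre of $p$ lies in a fibre of $q\circ p$, so $\Ent(\phi\overset{p}{\to}\psi)\leq\Ent(\phi\overset{q\circ p}{\to}\rho)$. Finally, given $\theta\in\mathbb{U}_Y$, choose an open symmetric $\kappa\in\mathbb{U}_Y$ with $\kappa\circ\kappa\circ\kappa\subseteq\theta$ and set $\eta:=(p\times p)^{-1}(\kappa)$. If $O\subseteq X$ is $\eta_A$-small, then $p(O)$ is $\kappa_A$-small and hence contained in the open $\theta_A$-small set
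\[\{y\in Y;\,(y,y')\in\kappa_A\text{ for some }y'\in p(O)\}.\]
As $p$ maps $(q\circ p)^{-1}(z)$ onto $q^{-1}(z)$, we get $\cov_q(\theta_A)\leq\cov_{q\circ p}(\eta_A)$ for all $A\in\KK$. Thus $\Ent(\psi\overset{q}{\to}\rho)\leq\Ent(\phi\overset{q\circ p}{\to}\rho)$.
\end{proof}

\end{document}
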